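\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Eventual Number Conservation\\ With and Without a Local Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A cellular automaton is \emph{eventually number-conserving} if its number of particles becomes constant on every ring. Boccara observed that such a rule need not be monotone, nor emulate a number-conserving rule with the same neighborhood. We allow the emulated rule to have any neighborhood, and prove that emulation is then equivalent to the existence of a local current on the limit set. All monotone rules have such a current. Eventually number-conserving rules with $q$ states and $n$ inputs that have none exist exactly when $q\ge3$ and $n\ge2$, or $q=2$ and $n\ge4$. We also show that exactly 108 elementary rules are eventually number-conserving. Finally, for any fixed $q\ge2$ or any fixed $n\ge2$, eventual number conservation is $\Pi^0_1$-complete, while emulation of a number-conserving rule is $\Sigma^0_2$-complete.

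\section{Introduction}

Number-conserving cellular automata (CAs) are well understood in one dimension. They are characterized by a continuity equation~\cite{HT,BF2}, their currents can all be constructed~\cite{R}, and they can be described by moving particles~\cite{P,MBG}. A similar theory exists for monotone rules~\cite{MBG}. Boccara~\cite{B} introduced the wider class of eventually number-conserving (ENC) rules. His main conclusion was that it strictly contains the union of the monotone rules and the rules emulating a number-conserving rule. He also raised the problems of characterizing the class and of deciding membership in it. A footnote of~\cite{BF3} later stated that conservation over the limit set is undecidable in general, and the undecidability of related properties of CAs on rings is proved in~\cite{S,MR}.

Let $\Q=\{0,1,\ldots,q-1\}$. An $n$-input rule $f$ with radii $r_\ell,r_r\ge0$, where $n=r_\ell+r_r+1$, defines the global map
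$$
(Fx)_i=f(x_{i-r_\ell},\ldots,x_{i+r_r}),\qquad x\in\Q^\Z .
$$
We use Wolfram's code numbers, and write $(\sigma x)_i=x_{i+1}$ for the shift. A \emph{cyclic configuration} is a periodic sequence $x$, and its \emph{density} $\rho(x)$ is the mean of $x_i$ over a period. The rule is \emph{number-conserving} if $\rho(Fx)=\rho(x)$ for all cyclic $x$. It is \emph{monotone} if $\rho(Fx)-\rho(x)$ is always $\le0$ or always $\ge0$.

The orbit of a cyclic configuration ends in a cycle. The \emph{limit set} $\Lambda_f$ is the set of cyclic configurations that lie on cycles. The two notions of~\cite{B} can then be stated as follows.

\medskip
\textit{A rule $f$ is \emph{ENC} if $\rho(Fx)=\rho(x)$ for all $x\in\Lambda_f$. It \emph{emulates} a $q$-state rule $g$, with global map $G$, if $Fx=Gx$ for all $x\in\Lambda_f$.}
\medskip

In~\cite{B}, $g$ has the same neighborhood as $f$. Here its radii are arbitrary unless the contrary is stated. This makes non-emulation a much stronger property, and one that no longer depends on whether dummy inputs have been added to $f$. Changing $r_\ell$ at fixed $n$ only composes $F$ with a shift, which affects neither property.

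The purpose of this paper is to find exactly how far ENC rules go beyond number-conserving ones. Sections 2 and 3 characterize emulation and determine all pairs $(q,n)$ for which an ENC rule can fail to emulate. Section 4 lists the elementary ENC rules; it turns out that the examples used in~\cite{B} for strict inclusion do not satisfy the definition, and we give all those that do. Section 5 finds the exact complexity of both properties. Undecidability as such is not claimed as new.

\section{Currents and monotone rules}

\textit{Let $Y\subseteq\Q^\Z$ be shift-invariant. A \emph{local current} for $f$ on $Y$ is a real function $J$ of finitely many sites such that, with $J_i(x)=J(\sigma^ix)$,}
\begin{equation}
(Fx)_i=x_i+J_{i-1}(x)-J_i(x)\qquad(x\in Y,\ i\in\Z).
\label{cont}
\end{equation}
The differences $J_{i-1}-J_i$ are integers on $Y$, so we may replace $J$ by $\lfloor J\rfloor$ and assume it integer-valued. Summing (\ref{cont}) gives, for $a<b$,
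\begin{equation}
\sum_{a<i\le b}\big((Fx)_i-x_i\big)=J_a(x)-J_b(x).
\label{bal}
\end{equation}
Hattori and Takesue~\cite{HT} proved that \textit{a rule is number-conserving if, and only if, it has a local current on $\Q^\Z$.} By (\ref{bal}), a rule with a local current on $\Lambda_f$ is ENC.

The next fact also follows from the particle description of monotone rules in~\cite{MBG}. We include a short proof.

\begin{proposition}\label{mono}
Every monotone rule $f$ has a local current on $\Lambda_f$.
\end{proposition}

\begin{proof}
Suppose $f$ is nonincreasing; the other case is symmetric. In the de Bruijn graph on $\Q^{n-1}$, give the edge from $v=x_1\ldots x_{n-1}$ to $v'=x_2\ldots x_n$ the cost $x_{r_\ell+1}-f(x_1,\ldots,x_n)$. Closed walks are cyclic configurations, so their costs are nonnegative. The least cost $p(v)$ of a walk ending at $v$ is therefore finite, and
$$
f(x_1,\ldots,x_n)\le x_{r_\ell+1}+p(v)-p(v').
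$$
The density is constant along a cycle. Summing over a period shows that, on $\Lambda_f$, all these inequalities are equalities.
\end{proof}

\section{Which rules emulate a number-conserving rule?}

A rule emulating a number-conserving rule inherits its current. Is the converse true? The difficulty is that a current given on $\Lambda_f$ may, elsewhere, ask a site to emit particles it does not have or to accept particles for which it has no room. The following theorem shows that this can always be repaired.

\begin{theorem}\label{ext}
If $f$ has a local current on a shift-invariant set $Y$, there is a number-conserving $q$-state rule $g$ with $G=F$ on $Y$.
\end{theorem}

We write the flow conditions of Redeker~\cite{R} as a Lipschitz condition and use McShane's extension formula~\cite{Mc}. The main point is to show that the extension is still local.

\begin{proof}
Put $m=q-1$. For $x\in\Q^\Z$ and $j\le k$, let
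$$
d_x(j,k)=\sum_{j<i\le k}x_i,\qquad d_x(k,j)=\sum_{j<i\le k}(m-x_i).
$$
This directed distance satisfies the triangle inequality. For a sequence of integers $(K_i)$, all the numbers $x_i+K_{i-1}-K_i$ lie in $\Q$ if, and only if,
\begin{equation}
K_k\le K_j+d_x(j,k)\qquad\text{for all }j,k\in\Z .
\label{lip}
\end{equation}
In particular $(J_i(y))$ satisfies (\ref{lip}) for every $y\in Y$.

Let $J_i$ depend on the sites of $[i-r,i+r]$, and let $|J|\le M$ with $M\ge1$ an integer. Choose $B\ge2r+1$ such that, for $a\in\{0,m\}$, if the word $a^B$ occurs in $Y$ then all words $a^\ell$ do. Put $R=2MB$. Call a site $j$ of $x$ \emph{good} if $x_{j-R}\ldots x_{j+R}$ occurs in $Y$, and define
$$
K_i(x)=\min\Big(M,\ \inf_{j\ \mathrm{good}}\big(J_j(x)+d_x(j,i)\big)\Big).
$$
These integers satisfy (\ref{lip}) by the triangle inequality. If $x\in Y$, all sites are good, and (\ref{lip}) for $J$ gives $K_i(x)=J_i(x)$. It remains to prove that $K$ is local, for then $(Gx)_i=x_i+K_{i-1}(x)-K_i(x)$ defines the required rule.

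Let $D=R+2M(2R+1)$. Suppose $K_i(x)<M$, and let $j$ be a good site attaining the infimum, as close to $i$ as possible. We claim that $|i-j|\le D$.

Assume that $j<i-D$. Since $d_x(j,i)<2M$, fewer than $2M$ sites of $(j,i]$ are nonzero. Cut $(j,j+R]$ into $2M$ blocks of length $B$. One of them is empty; choose $k$ with $[k-r,k+r]$ inside it. As $j$ is good, $0^B$ occurs in $Y$, and so does $0^{2R+1}$. Also, (\ref{lip}) applied to a point of $Y$ that agrees with $x$ on $[j-R,j+R]$ gives
$$
J_k(x)\le J_j(x)+d_x(j,k).
$$
Now cut $(i-2M(2R+1),i]$ into $2M$ blocks of length $2R+1$. One of them is empty. Its center $j'$ is good, $k<j'<i$, and $J_{j'}(x)=J_k(x)$. Hence
$$
J_{j'}(x)+d_x(j',i)\le J_j(x)+d_x(j,k)+d_x(j',i)\le J_j(x)+d_x(j,i),
$$
contrary to the choice of $j$. If $j>i+D$, the same argument applies to $(j-R,j]$ and $(i,i+2M(2R+1)]$, with blocks of $m$'s in place of empty blocks.

The infimum may thus be restricted to $|i-j|\le D$, and $K_i$ depends only on the sites within distance $D+R$ of $i$.
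\end{proof}

\begin{corollary}\label{char}
A rule $f$ emulates a number-conserving rule if, and only if, it has a local current on $\Lambda_f$. In particular, every monotone rule emulates a number-conserving rule.
\end{corollary}

\noindent\textbf{Remark.} Every number-conserving rule has a motion representation, that is, a local rule moving each particle a bounded distance (see~\cite[Theorem 5]{MBG}). Conversely, counting the particles that cross a bond turns such a representation into a current. So the rules of Corollary~\ref{char} are exactly those having, on their limit set, a motion representation without creation or annihilation.

\medskip
The two subclasses studied in~\cite{B} have now merged into a single larger one. Does it contain every ENC rule? It does not, and we can say exactly when it fails to.

\begin{theorem}\label{thr}
There exists a $q$-state $n$-input ENC rule that emulates no number-conserving rule, whatever its radii, if, and only if,
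$$
q\ge3\ \text{ and }\ n\ge2,\qquad\text{or}\qquad q=2\ \text{ and }\ n\ge4 .
$$
In these cases the rule can be chosen so that no iterate $F^t$, $t\ge1$, agrees on $\Lambda_f$ with a number-conserving rule.
\end{theorem}

If $n=1$, the constant configurations show that all cycles of an ENC rule $f:\Q\to\Q$ are fixed points, so $f$ emulates the identity. The case $q=2$, $n\le3$ is settled by Theorem~\ref{eca} below. Since dummy inputs can be added, the following two examples complete the proof.

\medskip
\noindent\textbf{Example 1.} Let $q\ge3$. Put $\chi(1)=0$ and $\chi(a)=1$ for $a\ne1$, and define
$$
(Fx)_i=1+\chi(x_i)-\chi(x_{i+1}).
$$
For $q=3$ this is the two-input rule 11761. The image of every cyclic configuration has density 1, so the rule is ENC, with a transient of a single step.

For a binary sequence $u$, put $(Eu)_i=1+u_i-u_{i+1}$ and $(Tu)_i=u_i+u_{i+1}\bmod 2$. Then $\chi((Eu)_i)=(Tu)_i$, so $FE=ET$. On a ring of odd length, $T$ permutes the words with an even number of 1s: every image is such a word, and the only nonzero word in the kernel is not. Therefore, if $u$ is the cyclic configuration $1^{2k}0^{2k+1}$, then $x=Eu$ belongs to $\Lambda_f$.

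Suppose that $F^t$ agrees on $\Lambda_f$ with a number-conserving rule with current $J$. Take $k$ large compared with $t$ and the range of $J$. Let $a$ be in the middle of a run of 1s of $u$, and $b$ in the middle of the next run of 0s. Near $a$ and $b$ all sites of $x$ equal 1, so $J_a(x)=J_b(x)$. On the other hand, $T^tu$ vanishes near $a$ and $b$, and the sums telescope:
$$
\sum_{a<i\le b}x_i=b-a+1,\qquad \sum_{a<i\le b}(F^tx)_i=b-a .
$$
This contradicts (\ref{bal}).

\medskip
\noindent\textbf{Example 2.} The two-state four-input rule 56516, with $r_\ell=2$ and $r_r=1$, is given by
$$
f(0,0,1,1)=0,\qquad f(1,1,0,0)=1,\qquad f(x_1,x_2,x_3,x_4)=x_3\ \text{ otherwise.}
$$
Call a bond between unequal sites a \emph{kink}. A kink is \emph{free} if neither adjacent bond is a kink, and \emph{stuck} otherwise. The rule moves each free kink one step to the right and leaves the stuck ones in place, so stuck kinks remain stuck. If all kinks of a cyclic configuration $x$ are free, then $Fx=\sigma^{-1}x$. If one is stuck, no kink can pass it, and the orbit reaches a fixed point. Thus $Fx$ equals $x$ or $\sigma^{-1}x$ for each $x\in\Lambda_f$, and the rule is ENC.

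For $k\ge1$, the limit set contains the cyclic configurations
$$
x=0^{2k}\,1^{2k}\qquad\text{and}\qquad y=0^{2k}\,10\,1^{2k}\,01 .
$$
The first moves to the right and the second is fixed. Suppose that $F^t$ agrees on $\Lambda_f$ with a number-conserving rule with current $J$, and take $k$ large. Apply (\ref{bal}) between the middle of a long run of 0s and the middle of the next long run of 1s. From $x$ we get $J(0^\Z)-J(1^\Z)=-t$, and from $y$ we get $J(0^\Z)-J(1^\Z)=0$, a contradiction.

\section{Elementary CA rules}

\begin{theorem}\label{eca}
Exactly 108 elementary rules are ENC, and each emulates a number-conserving rule. They are the 87 monotone rules, the 10 rules
$$
36,\ 46,\ 78,\ 92,\ 116,\ 139,\ 141,\ 197,\ 209,\ 219,
$$
which emulate an elementary number-conserving rule, and the 11 rules
$$
44,\ 100,\ 104,\ 172,\ 202,\ 203,\ 216,\ 217,\ 228,\ 232,\ 233,
$$
which do not.
\end{theorem}

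\begin{proof}
The properties involved are invariant under reflection and under conjugation, which exchanges 0 and 1 in inputs and output. It suffices to examine the smallest code number in each of the 88 resulting classes~\cite{LP}. Appendix 1 shows that 53 classes are not ENC. Another 28 consist of the 87 monotone rules listed in~\cite{B}, and are covered by Corollary~\ref{char}. The remaining seven are those of rules 36, 46, 78, 44, 172, 104 and 232. Together they consist of the 21 rules displayed above.

We use two observations. First, if every occurrence of a word \emph{persists}, that is, is still present at the same place one step later, then no new occurrence can be created along a cycle. Second, if $Fx\le\sigma^jx$ sitewise all along a cycle, or $Fx\ge\sigma^jx$ all along it, then equality holds. Each rule is recalled by the triplets it maps to 1.

\emph{Rule 36} $(010,101)$. If $(Fx)_{i-1}=(Fx)_{i+1}=1$, then $x$ alternates on $[i-2,i+2]$ and $(Fx)_i=1$. So $101$ does not occur in $\Lambda_f$. There $Fx\le x$, and hence $Fx=x$.

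\emph{Rule 46} $(001,010,011,101)$. The image is obtained by writing $11$ over each occurrence of $01$, and 0 elsewhere. So $010$ does not occur in $\Lambda_f$. There $Fx\le\sigma x$, and hence $Fx=\sigma x$.

\emph{Rule 78} $(001,010,011,110)$. The word $10$ persists, $0111$ would create a new occurrence of it, and $1^\Z\notin\Lambda_f$. So $111$ does not occur in $\Lambda_f$. There $Fx\ge x$, and hence $Fx=x$.

\emph{Rules 44 and 172} $(010,011,101$, and also $111$ for rule 172$)$. The word $00$ persists. The word $1100$ would create a new occurrence of it, and $10100$ produces $1100$. So in $\Lambda_f$ every $100$ is preceded by $00$. If $x\in\Lambda_f$ contains $00$, its 1s are therefore isolated and separated by at least two 0s, and $Fx=x$. Otherwise $00$ is absent from the whole cycle. For rule 44 so is $111$, which produces $00$. On the remaining triplets $f(x_1,x_2,x_3)\ge x_3$, and hence $Fx=\sigma x$.

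\emph{Rule 104} $(011,101,110)$. The word $00$ persists. The word $0010$ would create a new occurrence of it, $00111$ produces $0010$, and $001101$ produces $00111$. If $x\in\Lambda_f$ contains $00$, its 1s therefore form pairs separated by at least two 0s, and $Fx=x$. Otherwise $00$ is absent from the whole cycle. So are $1111$, which produces $00$; then $0110$, which produces $1111$; and then $0101110$ and its mirror image, which produce $0110$. Thus $x$ is a translate of $(01)^\Z$ or $(0111)^\Z$, and $Fx$ is $\sigma x$ or $\sigma^2x$ respectively.

\emph{Rule 232} (majority). The words $00$ and $11$ persist, and $0010$ and $1101$ would create new occurrences. So either $x\in\Lambda_f$ has no run of length 1 and $Fx=x$, or it alternates and $Fx=\sigma x$.

In every case $\Lambda_f$ splits into at most three parts, which any sufficiently long window tells apart, and on each part $F$ is a fixed power of $\sigma$. The currents of these shifts combine into a local current, and Corollary~\ref{char} applies.

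Rules 36 and 78 emulate rule 204, and rule 46 emulates rule 170. Each of the other four has a fixed point containing $001$ and $100$, namely $(001)^\Z$ or $(0011)^\Z$. Of the elementary number-conserving rules $170,184,204,226,240$, only the identity 204 maps both triplets to 0. But each of the four also has a cycle that is not a fixed point, through $(011)^\Z$ or $(01)^\Z$.
\end{proof}

\noindent\textbf{Remark.} Rules 74, 88, 99, 173 and 229 are presented as ENC in~\cite{B}, with patterns grown from particular initial configurations as illustration. They do not satisfy the definition, which concerns all cyclic configurations. Rule 99 exchanges $0^\Z$ and $1^\Z$. The other four form one class, and on a ring of length 5 rule 74 gives
$$
00011\to00111\to01101\to01100,
$$
after which the numbers $2,3,3$ repeat forever. The strict inclusion asserted in~\cite{B} is nevertheless true, and the 11 rules of Theorem~\ref{eca} are all its elementary witnesses.

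\section{Recognizing ENC and emulating rules}

Let $W_e$ be the $e$th recursively enumerable set. Recall that $\{e:W_e=\emptyset\}$ is $\Pi^0_1$-complete and that $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete~\cite{So}.

\begin{theorem}\label{und}
Fix $q\ge2$ and let $n$ vary, or fix $n\ge2$ and let $q$ vary.
\begin{enumerate}
\item The set of ENC rules is $\Pi^0_1$-complete.
\item The set of rules emulating a number-conserving rule is $\Sigma^0_2$-complete. Moreover, there is a computable sequence of rules $f_e$, all ENC, such that $f_e$ emulates a number-conserving rule exactly when $W_e$ is finite.
\end{enumerate}
\end{theorem}

It is convenient to work first with more flexible objects. A \emph{weighted automaton} consists of a finite alphabet $A$, a set of allowed pairs of neighboring letters, a weight $w:A\to\{-1,0,1\}$, and a three-input rule $h$ whose global map $H$ preserves the set of allowed cyclic configurations. Its limit set $\Lambda_h$ consists of the allowed cyclic configurations lying on cycles. The ENC property and local currents are defined as before, with $w(x_i)$ in place of $x_i$. The following lemma is proved in Appendix 2.

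\begin{lemma}\label{code}
From a weighted automaton one can compute a $q$-state rule, for any prescribed $q\ge2$, and also a two-input rule. Each is ENC if, and only if, the automaton is. Each has a local current on its limit set if, and only if, the automaton has.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{und}]
For each length $L$, the cycles of $f$ can be computed, and number conservation is decidable~\cite{HT,BF2}. So being ENC has the form $\forall L$, and emulating has the form $\exists g\,\forall L$, with decidable conditions. This gives the upper bounds. For hardness we use the familiar device of a machine confined between walls.

\emph{The machine.} Given $e$, build a Turing machine on the cells $1,2,\ldots$ that starts in cell 1 of a blank tape, runs forever and enumerates $W_e$ without repetition. After each new element, it goes to the first cell it has never visited, enters a special state $*$ there, and resumes. The state $*$ is not used otherwise. The set $S$ of cells in which $*$ is entered has the same cardinality as $W_e$.

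Let $\Gamma$ be the set of tape symbols, each with or without a machine state attached. One step of the machine on a tape of length $\ell$ is a map $T:\Gamma^\ell\to\Gamma^\ell$ given by a three-input rule, independent of $\ell$, that sees an end marker on each side. If the machine leaves the tape, its state disappears and the tape no longer changes. On triplets containing several machine states the rule is defined arbitrarily. If $I_\ell$ is the initial tape, then
\begin{equation}
\ell\in S\iff\text{some }T^tI_\ell,\ t\ge1,\text{ has the state $*$ in its last cell.}
\label{S}
\end{equation}

\emph{The automaton.} A letter is either a wall $\#$, or an element of $\Gamma$ tagged by $\mathsf L$, by $\mathsf R$, or by a \emph{shuttle} $\mathsf s$ with a finite memory. Walls and shuttles carry a \emph{charge} in $\{-1,0,1\}$. We allow $\#$ and $\mathsf L$ to be followed only by $\mathsf L$ or $\mathsf s$, and $\mathsf s$ and $\mathsf R$ only by $\mathsf R$ or $\#$. An allowed cyclic configuration is thus either entirely tagged $\mathsf L$ or entirely tagged $\mathsf R$, in which case it is left fixed, or a concatenation of \emph{segments}
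$$
\#\,\mathsf L\cdots\mathsf L\;\mathsf s\;\mathsf R\cdots\mathsf R .
$$
In a segment with $\ell$ tape cells, the shuttle makes round trips of $2\ell$ steps, updating the tags as it moves.
\begin{itemize}
\item Going right, it replaces the tape $u$ by $Tu$, one cell per step. To do so it remembers the old content of the cell it has just left.
\item After rewriting the last cell, it turns and records a \emph{verdict} $v$, equal to 1 if that cell now holds $*$ and to 0 otherwise.
\item Going left, it overwrites the tape by $I_\ell$ if $v=1$, and leaves it unchanged if $v=0$.
\item In the step in which it treats the first cell and turns, the charge of the segment's wall is set to $v$ and its own charge to $-v$. In every other step, both charges change sign.
\end{itemize}
This is a three-input rule, under which the segments evolve independently.

Consider a segment lying on a cycle. Its shuttle keeps turning at the first cell, so its two charges are always opposite. If they are ever nonzero, the verdict 1 occurs on the cycle, and therefore recurs. Between two consecutive verdicts 1 the tape evolves from $I_\ell$, so $\ell\in S$ by (\ref{S}). Conversely, if $\ell\in S$, a segment started on $I_\ell$ gives the verdict 1 infinitely often. Its cycle then contains a whole round trip with nonzero charges.

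\emph{Part 1.} Let the weight of a wall be its charge, and let all other letters have weight 0. If $S$ is empty, all weights vanish on $\Lambda_h$. If $\ell\in S$, a ring made of one segment with $\ell$ tape cells has a cycle on which the total weight takes both values $\pm1$. So the automaton is ENC exactly when $W_e$ is empty.

\emph{Part 2.} Now let both walls and shuttles weigh their charge, the other letters having weight 0. On $\Lambda_h$ every segment has total weight 0, so the automaton is ENC for all $e$.

Suppose $S$ is finite. For $x\in\Lambda_h$, let $P_i(x)$ be the total weight from the wall of the segment containing $i$ up to site $i$, both included, and let $P_i(x)=0$ if $x$ has no wall. Segments whose length exceeds every element of $S$ carry no charge, so $P_i$ is local on $\Lambda_h$. Since $w(x_i)=P_i(x)-P_{i-1}(x)$, the function $J_i(x)=P_i(x)-P_i(Hx)$ is a local current.

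Suppose $S$ is infinite and $J$ is a current, with $J_i$ depending on $[i-r,i+r]$. Take a ring made of one segment, with $\ell\in S$ much larger than $r$ and the wall at site 0. Choose $x$ on its cycle such that the wall has charge $\lambda\ne0$ and the shuttle is halfway along the tape. Then $x$ and $Hx$ agree on $[-2r-1,2r+1]$ except at site 0. With $a=-r-1$ and $b=r+1$, it follows that
$$
J_a(x)-J_b(x)=J_a(Hx)-J_b(Hx).
$$
But the weight of $(a,b]$ in $x$, $Hx$, $H^2x$ is $\lambda$, $-\lambda$, $\lambda$. By (\ref{bal}) the two sides are $-2\lambda$ and $2\lambda$, a contradiction.

Both parts now follow from Lemma~\ref{code} and Corollary~\ref{char}, after adding dummy inputs if a value $n>2$ is prescribed.
\end{proof}

\noindent\textbf{Remark.} By part 1, no recursively enumerable family of ENC rules contains all two-state ENC rules, and no computable function of $n$ bounds the ring lengths that have to be tested. By part 2, the radii of the smallest number-conserving rule emulated by $f$ have no bound computable from $f$, even with an oracle for the halting problem. Indeed, such a bound would reduce emulation to finitely many $\Pi^0_1$ questions.

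\section{Conclusion}

Once the neighborhood of the emulated rule is left free, emulating a number-conserving rule has an intrinsic meaning: on the limit set, particles obey a local continuity equation. All monotone rules and all 108 elementary ENC rules have this property. It fails for some ENC rule as soon as three states and two inputs, or two states and four inputs, are available. For such rules the number of particles is constant on every cycle, although no local transport of particles accounts for it. Telling these rules apart from the others is strictly harder than recognizing eventual conservation itself. We do not know whether a surjective ENC rule must be number-conserving.

\section*{Appendix 1}

The 24 classes with an odd representative,
\begin{align*}
\{&1,3,5,7,9,11,13,15,19,23,25,27,\\
&29,33,35,37,41,43,45,51,57,73,77,105\},
\end{align*}
exchange $0^\Z$ and $1^\Z$ and are not ENC. The 28 monotone classes are
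\begin{align*}
\{&0,2,4,8,10,12,24,32,34,40,42,56,72,76,128,\\
&130,132,136,138,140,152,160,162,168,170,184,200,204\}.
\end{align*}
Each of the nine rules
$$
14,\ 26,\ 28,\ 38,\ 50,\ 142,\ 154,\ 156,\ 178
$$
maps exactly two of $001,010,100$ and exactly one of $011,101,110$ to 1. On a ring of length 3, the number of particles then alternates between 1 and 2.

The following table excludes 20 more classes. In each row the last configuration is a rotation of the first, and the number of particles is not constant.
$$
\begin{array}{l|l}
\text{rules}&\text{orbit}\\ \hline
6,\,134&0010\to0110\to1000\\
30&0010\to0111\to0100\\
54&0010\to0111\to1000\\
150&0010\to0111\to0010\\
58,\,62&0011\to1110\to1001\\
60&11000\to10100\to11110\to10001\\
74&00011\to00111\to01101\to01100\\
90&00110\to01111\to01001\to00110\\
94&01111\to01001\to01111\\
106&00111\to01101\to11110\to10011\\
108&00111\to00101\to00111\\
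122,\,126&01111\to11001\to01111\\
110&000111\to001101\to011111\to110001\\
18,\,146&11000000\to00100001\to11010010\to00001100\\
22&11000000\to00100001\to11110011\to00001100\\
164&0101111111\to1110111110\to0101011101\to1111101011
\end{array}
$$
With the seven classes of Section 4, this accounts for all $24+28+9+20+7=88$ classes.

\section*{Appendix 2}

We prove Lemma~\ref{code}. The first construction combines two known ideas: codes with a prescribed sum~\cite{M}, and binary codes in which errors spread~\cite{GR}.

\medskip
\noindent\textbf{A prescribed number of states.} To $a\in A$ associate its indicator word of length $|A|$, followed by two binary digits with sum $w(a)+1$. Insert a 0 after every digit and prefix $110$. The resulting words $c(a)$ are distinct, have the same length $k$, and have digit sum $w(a)+4$. In a concatenation of them, $11$ occurs only at the beginning of a code word.

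Call a word of length $2k$ over $\Q$ \emph{legal} if it occurs in some $c(a)c(a')c(a'')$ with $aa'$ and $a'a''$ allowed. Every legal word contains $11$, and one that begins with $11$ is the code of an allowed pair. So a cyclic configuration with only legal words is a translate of $c(x)$ for some allowed $x$.

Define $f$ with both radii equal to $3k$. If the neighborhood contains an illegal word, the output is 0. Otherwise the occurrences of $11$ locate the code word $c(a')$ containing the site, and its neighbors $c(a)$ and $c(a'')$. The output is then the corresponding digit of $c(h(a,a',a''))$. Thus $Fc(x)=c(Hx)$ for allowed $x$.

An illegal word on $[j,j+2k-1]$ produces 0s on $[j-k-1,j+3k]$, and $0^{2k}$ is itself illegal. Every cyclic configuration that is not a code therefore ends at $0^\Z$. Hence $\Lambda_f$ consists of $0^\Z$ and the translates of $c(x)$, $x\in\Lambda_h$. Since $k\rho(c(x))-4$ is the mean weight of $x$, the ENC properties are equivalent.

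A current for $f$, read on the bonds between code words, is a current for $h$. Conversely, place a current for $h$ on these bonds, extend it inside each code word by (\ref{cont}), and set it to 0 on $0^\Z$. The result is a local current, because a bounded window shows whether the configuration is $0^\Z$ and, if not, where the code words begin.

\medskip
\noindent\textbf{Two inputs.} First split each step of $H$ into two half-steps. The first sends $x$ to the sequence of pairs $(x_i,x_{i+1})$, and the second sends this sequence to $\sigma Hx$. A pair has the weight of its first letter. Also attach to each site a bit that never changes, and require neighboring bits to differ.

We obtain a weighted automaton with a two-input rule $h'$, on an alphabet that we number $\{1,\ldots,s\}$, in which neighboring letters are always distinct. Its limit set consists of the elements of $\Lambda_h$ and their sequences of pairs, with either choice of bits. The first half-step changes no weight, and the second replaces $w(x_i)$ by $w((Hx)_{i+1})$. So $h'$ is ENC exactly when $h$ is.

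If $J$ is a current for $h$, then $0$ and $J_i(x)-w((Hx)_{i+1})$ are currents for the two half-steps. Conversely, a current for the second half-step, averaged over the two choices of bits and increased by $w((Hx)_{i+1})$, is a current for $h$.

Now put $q=6\cdot2^s$, and give each allowed pair $(b,b')$ of the new alphabet the label
$$
e(b,b')=w(b)+3\,(2^s+2^b-2^{b'})\in\{1,\ldots,q-1\}.
$$
The label determines $w(b)$ by reduction modulo 3. It then determines the nonzero number $2^b-2^{b'}$, and hence the pair. Define
$$
f\big(e(b,b'),e(b',b'')\big)=e\big(h'(b,b'),h'(b',b'')\big)
$$
whenever both sides make sense, and $f=0$ in all other cases. A cyclic configuration that is not the sequence of labels of an allowed configuration produces a 0, and this state spreads. So $\Lambda_f$ consists of $0^\Z$ and the label sequences of the elements $y$ of $\Lambda_{h'}$, on which $F$ acts as $H'$.

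With $\varphi_i(y)=3\cdot2^{y_i}$, the label at site $i$ is $w(y_i)+3\cdot2^s+\varphi_i(y)-\varphi_{i+1}(y)$. The density therefore differs from the mean weight by a constant, and the ENC properties are equivalent. Finally, $J$ is a current for $h'$ if, and only if,
$$
J_i(y)+\varphi_{i+1}(H'y)-\varphi_{i+1}(y)
$$
is a current for $f$ on the label sequences. No label is 0, so this current extends locally by the value 0 on $0^\Z$. \qed

\end{document}
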